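\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ko}{{\mathcal O}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\ku}{{\mathcal U}}
\newcommand{\kw}{{\mathcal W}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\hh}{{\rm hh}}
\newcommand{\ddb}{\partial\bar\partial}

\begin{document}

\title{Hodge numbers of derived equivalent complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fourier--Mukai equivalences between compact complex manifolds preserve
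neither Betti nor Hodge numbers, even if both manifolds have trivial
canonical bundle and satisfy the $\ddb$-lemma. The examples are not
K\"ahler.

In every dimension we determine all linear combinations of Betti numbers
that are preserved. A combination of Hodge numbers can only be preserved
if it is built from $h^{0,0}$, the Hochschild numbers and the
coefficients of the $\chi_y$-genus.
\end{abstract}

\maketitle

All manifolds in this paper are connected. Two compact complex manifolds
$X$ and $Y$ are \emph{Fourier--Mukai partners} if there is a bounded
complex with coherent cohomology on $X\times Y$ that is invertible under
convolution. Such a kernel induces an equivalence between the bounded
coherent derived categories of $X$ and $Y$.

The kernel also induces an isomorphism on cohomology, but this
isomorphism mixes the degrees. What one reads off from it are the sums
$b_{\rm ev}$ and $b_{\rm odd}$ of the even and of the odd Betti numbers.
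In the same way, Hochschild homology only records the \emph{Hochschild
numbers} $\hh_k=\sum_{p-q=k}h^{p,q}$. This leaves the following question.

\medskip

{\it Do Fourier--Mukai partners have the same Hodge numbers, or at least
the same Betti numbers?}

\medskip

For projective manifolds a positive answer is expected. The expectation
is usually attributed to Kontsevich, and it would follow from Orlov's
conjecture on motives \cite{Or}. Popa and Schnell \cite{PS} proved the
invariance of $h^{1,0}$ and deduced that of all Hodge numbers in
dimension three. Abuaf \cite{Ab} treated $H^*(X,\ko_X)$ in dimension at
most four, and Taelman \cite{Ta} the case of hyperk\"ahler manifolds. In
positive characteristic, Addington and Bragg \cite{AB} found partners
with different Hodge numbers.

Over $\IC$ we know of no counterexample in the literature. A
non-K\"ahler principal torus bundle can be equivalent to a gerbe on a
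manifold of different topology, see \cite{BB}, but then one of the two
categories is twisted. Our first result answers the question for compact
complex manifolds, without any twist.

\begin{theorem}\label{thmA}
{\rm i)} There are Fourier--Mukai partners $X$ and $Y$ of dimension five,
both with trivial canonical bundle and both satisfying the $\ddb$-lemma,
such that
$$b_2(X)=1,\quad b_2(Y)=5,\qquad h^{2,0}(X)=0,\quad h^{2,0}(Y)=2.$$

{\rm ii)} There are Fourier--Mukai partners $X$ and $Y$ of dimension three
such that
$$b_1(X)=6,\quad b_1(Y)=4,\qquad h^{1,0}(X)=3,\quad h^{1,0}(Y)=2.$$
\end{theorem}

By i), the existence of a Hodge decomposition on both sides does not
force the Hodge numbers to agree. By ii), the theorem of Popa and Schnell
does not extend to compact complex manifolds.

One then wants to know how much does survive. We call a rational linear
combination of Betti or Hodge numbers \emph{invariant in dimension $n$}
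if it has the same value on any two Fourier--Mukai partners of dimension
$n$. Combinations that agree by Poincar\'e or Serre duality are
identified. For Betti numbers the answer is complete.

\begin{theorem}\label{thmB}
A linear combination of Betti numbers is invariant in dimension $n$ if
and only if it is a linear combination of $b_0$, $b_{\rm ev}$ and
$b_{\rm odd}$.
\end{theorem}

In particular, three is the smallest dimension in which Betti numbers
can change. For Hodge numbers we also need the coefficients
$\chi_p=\sum_q(-1)^qh^{p,q}$ of the $\chi_y$-genus, which are
combinations of Chern numbers.

\begin{theorem}\label{thmC}
{\rm i)} A linear combination of Hodge numbers that is invariant in
dimension $n$ is a linear combination of $h^{0,0}$, the $\hh_k$ and the
$\chi_p$.

{\rm ii)} Suppose that a linear combination of Hodge numbers has the same
value on any two $n$-dimensional partners that satisfy the $\ddb$-lemma.
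Then, modulo Hodge symmetry, it is a linear combination of $h^{0,0}$,
$h^{1,0}$, the $\hh_k$ and the $\chi_p$.
\end{theorem}

\begin{remark}
We do not settle the question for projective or for K\"ahler manifolds,
and our construction cannot do so (Remark \ref{remKaehler}). Nor do we
decide whether the $\chi_p$, or $h^{1,0}$ in the situation of ii), are
invariant.
\end{remark}

The examples are flat bundles of complex tori. Replacing a factor of the
fibre by its dual preserves the derived category and dualizes the
monodromy of that factor. Without an invariant polarization, the
monodromy need not be self-dual. The ingredients are classical. The
equivalence is a family version of Mukai's \cite{Mu}. The bundles over
elliptic curves are solvmanifolds of the type introduced by Nakamura
\cite{Na}, and it is due to Kasuya \cite{Ka} that such manifolds can have
a Hodge decomposition. The passage from finitely many examples to all
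linear combinations follows the method of Kotschick and Schreieder
\cite{KS}, which Stelzig \cite{St} extended to non-K\"ahler manifolds.

\smallskip

The paper is organized as follows. Section \ref{secDual} constructs the
equivalences and Section \ref{secCoh} computes the cohomology on both
sides. The examples satisfying the $\ddb$-lemma are given in Section
\ref{secFive}, those of dimension three and four in Section
\ref{secLow}. In Section \ref{secLin} we deduce Theorems \ref{thmB} and
\ref{thmC} from these five pairs of manifolds.

\section{Dual torus bundles}\label{secDual}

Let $B$ be a compact complex manifold and $\widetilde B\to B$ an
unramified Galois covering with group $\Gamma$. Let $\Gamma$ act by group
automorphisms on a complex torus $T=V/\Lambda$ of dimension $m\geq1$.

\begin{definition}
The \emph{suspension} of $T$ is the compact complex manifold
$$X(T):=(\widetilde B\times T)/\Gamma.$$
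\end{definition}

It is a bundle of complex tori $\pi:X(T)\to B$ with a zero section $e$.
The group $\Gamma$ also acts on the dual torus
$\widehat T={\rm Pic}^0(T)$, by $L\mapsto\gamma_*L$. The Lie algebra of
$\widehat T$ is the representation $H^1(T,\ko_T)=\overline V{}^\vee$.

Let $\kp$ be the normalized Poincar\'e bundle on $T\times\widehat T$. We
use the following fact, which holds for all complex tori (see
\cite[Ch.\ 3]{Ke} and \cite{BBP}): the $i$-th direct image of $\kp$ under
either projection is zero for $i\ne m$, and for $i=m$ it is the
one-dimensional skyscraper sheaf at the origin.

\begin{proposition}\label{propFM}
The manifolds $X=X(T)$ and $Y=X(\widehat T)$ are Fourier--Mukai partners.
\end{proposition}

\begin{proof}
We follow Mukai's argument. The isomorphism class of $\kp$ is fixed by
the diagonal action of $\Gamma$, and all automorphisms of $\kp$ are
scalar. So $\kp$ has a unique linearization that is trivial on the fibre
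over $(0,0)$. It descends to a line bundle on $X\times_BY$, again denoted
$\kp$.

Locally on $B$ everything is a product. Hence the projection
$p:X\times_BY\to X$ satisfies $Rp_*\kp\cong e_*M[-m]$ for a line bundle
$M$ on $B$. Let $d:X\times_BX\to X$ be the difference map. On
$X\times_BX\times_BY$ we have
$$p_{13}^*\kp\otimes p_{23}^*\kp^{-1}\cong(d\times{\rm id})^*\kp.$$
Indeed, such an isomorphism exists on $T\times T\times\widehat T$ by the
seesaw principle, and it is equivariant because both linearizations are
trivial at the origin. Flat base change along $d$ gives
$$Rp_{12*}\bigl(p_{13}^*\kp\otimes p_{23}^*\kp^{-1}\bigr)\cong
d^*e_*M[-m]\cong\Delta_*\pi^*M[-m].$$

Now regard $\kp$ and $\kp^{-1}$ as sheaves on $X\times Y$. The
submanifolds $(X\times_BY)\times X$ and $X\times(Y\times_BX)$ of
$X\times Y\times X$ meet transversally. So the convolution of the two
sheaves over $Y$ is the direct image on $X\times X$ of the complex just
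computed, and this is an invertible kernel. Thus $\kp$ has an inverse on
one side. Exchanging $T$ and $\widehat T$ gives an inverse on the other
side, and so $\kp$ is invertible.
\end{proof}

\begin{corollary}\label{corPartial}
If $\Gamma$ acts on two tori $T_1$ and $T_2$, then $X(T_1\times T_2)$ and
$X(T_1\times\widehat T_2)$ are Fourier--Mukai partners.
\end{corollary}

\begin{proof}
Apply the proposition to $T_2$ and the covering
$\widetilde B\times T_1\to X(T_1)$.
\end{proof}

Note also that if $X$ and $Y$ are partners with kernel $P$, then for any
compact complex manifold $Z$ the products $X\times Z$ and $Y\times Z$ are
partners, with kernel $P\boxtimes\ko_{\Delta_Z}$.

\section{Cohomology of suspensions}\label{secCoh}

A representation $W$ of $\Gamma$ defines a local system on $B$, also
denoted $W$, and a flat holomorphic vector bundle $\kw$. We apply this to
$$W^{c,d}(T):=H^{c,d}(T)={\textstyle\bigwedge^c}V^\vee\otimes
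{\textstyle\bigwedge^d}\overline V{}^\vee.$$

\begin{lemma}\label{lemCoh}
For $X=X(T)$ one has
\begin{align*}
H^{p,q}(X)&\cong\bigoplus_{a+c=p,\ b+d=q}
H^b\bigl(B,\Omega_B^a\otimes\kw^{c,d}(T)\bigr),\\
H^k(X,\IC)&\cong\bigoplus_{i+c+d=k}H^i\bigl(B,W^{c,d}(T)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Identify $W^{c,d}(T)$ with the space of constant $(c,d)$-forms on $T$.
An $(a,b)$-form on $B$ with values in this local system is then an
$(a+c,b+d)$-form on $X$. This gives an inclusion of double complexes of
fine sheaves on $B$, from the direct sum over $(c,d)$ of the complexes of
$W^{c,d}(T)$-valued forms into $\pi_*{\mathcal A}_X^{*,*}$. Over a small
polydisc it induces isomorphisms on $\bar\partial$-cohomology and on
$d$-cohomology, by the K\"unneth formula. Since the sheaves are fine, the
same is true over $B$.
\end{proof}

The representation $W^{m,m}(T)=H^{2m}(T,\IC)$ is trivial. Together with
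the description of the Lie algebra of $\widehat T$, this gives
\begin{equation}\label{eqDual}
W^{c,d}(\widehat T)\cong W^{d,c}(T)^\vee\cong W^{m-d,m-c}(T).
\end{equation}

\begin{corollary}\label{corKernel}
The manifolds $X(T)$ and $X(\widehat T)$ have the same Hochschild
numbers. If $B$ is a curve, all $\chi_p$ vanish for both of them.
\end{corollary}

\begin{proof}
The substitution $(c,d)\mapsto(m-d,m-c)$ preserves $c-d$, which proves
the first assertion. On a curve, a flat bundle has degree zero, so
$\chi(\Omega_B^a\otimes\kw^{c,d})=\binom mc\binom md\chi(\Omega_B^a)$.
The alternating sum of these numbers over $d$ is zero.
\end{proof}

\begin{remark}\label{remKaehler}
If $X(T)$ is K\"ahler, the restriction of a K\"ahler class to a fibre is
a $\Gamma$-invariant positive definite hermitian form on $V$. Then
$V\cong\overline V{}^\vee$, and by Lemma \ref{lemCoh} the manifolds
$X(T)$ and $X(\widehat T)$ have the same Hodge and Betti numbers.
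\end{remark}

\section{Examples with a Hodge decomposition}\label{secFive}

In this section $\Gamma=\IZ$ and $B=\IC^*/\tau^\IZ$ with $|\tau|>1$. Let
$L_\mu$ be the flat line bundle given by the character $1\mapsto\mu$. Its
sections are the holomorphic functions on $\IC^*$ with
$f(\tau z)=\mu f(z)$. Laurent expansion and Riemann--Roch give
\begin{equation}\label{eqLine}
h^0(L_\mu)=h^1(L_\mu)=
\begin{cases}1&\text{if }\mu\in\tau^\IZ,\\0&\text{otherwise.}\end{cases}
\end{equation}
We write $h_X(x,y)=\sum h^{p,q}(X)x^py^q$ for the Hodge polynomial. The
next statement is of the kind proved in \cite{Ka}.

\begin{proposition}\label{propddbar}
Suppose that $\tau$ is transcendental and that $\IZ$ acts diagonalizably
on $V$. Then $X=X(T)$ satisfies the $\ddb$-lemma, and
$$h_X(x,y)=(1+x)(1+y)\,\iota_T(x,y),\quad\text{where}\quad
\iota_T:=\sum_{c,d}\dim W^{c,d}(T)^{\IZ}\,x^cy^d.$$
\end{proposition}

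\begin{proof}
Decompose $H^*(T,\IC)$ into eigenlines of pure type. The eigenvalues are
algebraic, as $H^*(T,\IZ)$ is preserved. An eigenvalue $\mu\ne1$ is
therefore not in $\tau^\IZ$, and by \eqref{eqLine} it does not contribute
to Dolbeault cohomology in Lemma \ref{lemCoh}. It does not contribute to
de Rham cohomology either, because a non-trivial local system of rank
one on $B$ has $H^0=H^2=0$ and Euler characteristic zero.

So consider the bigraded algebra of forms on $X$ generated by $dz/z$,
$d\bar z/\bar z$ and the $\IZ$-invariant constant forms on $T$. It maps
isomorphically onto both Dolbeault and de Rham cohomology, which proves
the formula. It consists of closed forms and is stable under conjugation.
Hence the Fr\"olicher spectral sequence degenerates at $E_1$ and induces a
pure Hodge structure of weight $k$ on each $H^k(X,\IC)$. These two
properties together are equivalent to the $\ddb$-lemma
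\cite[(5.21)]{DGMS}.
\end{proof}

We next choose the monodromy. The polynomial $z^4-z+1$ has no real root.
Number its roots so that $\mu_3=\bar\mu_1$ and $\mu_4=\bar\mu_2$.

\begin{lemma}\label{lemRel}
For integers $k_1,\ldots,k_4$ one has $\prod\mu_i^{k_i}=1$ if and only if
$k_1=k_2=k_3=k_4$.
\end{lemma}

\begin{proof}
The polynomial is irreducible modulo $2$. Modulo $3$ it is the product
of $z+1$ and the irreducible cubic $z^3-z^2+z+1$. So its Galois group
contains a $4$-cycle and a $3$-cycle, and equals $S_4$. The relations
form an $S_4$-invariant subgroup of $\IZ^4$ that contains $(1,1,1,1)$.
Its rational span is thus the diagonal or $\IQ^4$. In the second case all
$\mu_i$ would be roots of unity and the Galois group would be abelian.
\end{proof}

Embed $\Lambda=\IZ[z]/(z^4-z+1)$ as a lattice in $\IC^2$, once by
$z\mapsto(\mu_1,\mu_2)$ and once by $z\mapsto(\mu_3,\mu_4)$. Call the
quotient tori $S$ and $S'$. Let the generator of $\IZ$ act on both as
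multiplication by the unit $z^{-1}$. Its eigenvalues on $W^{1,0}$ are then
$\mu_1,\mu_2$ for $S$ and $\mu_3,\mu_4$ for $S'$.

\begin{lemma}\label{lemTable}
For the following four tori, the eigenvalues on $W^{1,0}(T)$ and the
polynomial $\iota_T$ are:
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
T&\text{eigenvalues}&\iota_T(x,y)\\ \hline
T_1=S\times S&\mu_1,\ \mu_2,\ \mu_1,\ \mu_2&1+16x^2y^2+x^4y^4\\
T_2=S\times\widehat S&\mu_1,\ \mu_2,\ \mu_3^{-1},\ \mu_4^{-1}&
(1+xy)^4+2x^2y^2\\
T_3=S\times S'&\mu_1,\ \mu_2,\ \mu_3,\ \mu_4&1+(x+y)^4+x^4y^4\\
T_4=S\times\widehat{S'}&\mu_1,\ \mu_2,\ \mu_1^{-1},\ \mu_2^{-1}&
(1+x^2)^2(1+y^2)^2+2x^2y^2
\end{array}$$
\end{lemma}

\begin{proof}
The eigenvalues follow from \eqref{eqDual}, and those on $W^{0,1}$ are
their conjugates. Treat the $\mu_i$ as variables and write the character
of $\bigoplus W^{c,d}x^cy^d$ as $\prod_{i=1}^4F_i$, with $F_i$ a Laurent
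polynomial in $\mu_i$. By Lemma \ref{lemRel},
$$\iota_T=\sum_k\prod_{i=1}^4
\bigl(\text{coefficient of }\mu_i^k\text{ in }F_i\bigr).$$
For $i=1,2$ the factor $F_i$ is, in the four cases respectively,
\begin{gather*}
(1+\mu_ix)^2,\qquad(1+\mu_ix)(1+\mu_i^{-1}y),\\
(1+\mu_ix)(1+\mu_iy),\qquad(1+\mu_ix)(1+\mu_i^{-1}x).
\end{gather*}
For $i=3,4$ one exchanges $x$ and $y$. Summing over $k=0,1,2$ for $T_1$
and $T_3$, and over $k=-1,0,1$ for $T_2$ and $T_4$, gives the last column.
\end{proof}

Fix a transcendental $\tau$ and put $X_j:=X(T_j)$. These four fivefolds
satisfy the $\ddb$-lemma. By Corollary \ref{corPartial}, $X_1$ is a
partner of $X_2$, and $X_3$ is a partner of $X_4$. With
$\Theta:=(1+x)(1+y)(1-xy)^2$, the table gives
\begin{equation}\label{eqFive}
h_{X_2}-h_{X_1}=4xy\,\Theta,\qquad h_{X_4}-h_{X_3}=2(x^2+y^2)\,\Theta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}, {\rm i)}]
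Take $X=X_3$ and $Y=X_4$. In both cases the four eigenvalues on $W^{1,0}$
have product one. So the constant holomorphic volume form of the fibre is
invariant, and its product with $dz/z$ trivializes the canonical bundle.
The terms of degree two in $h_X$ and $h_Y$ are $xy$ and
$2x^2+xy+2y^2$ respectively.
\end{proof}

\section{Examples in dimension three and four}\label{secLow}

Let $E=\IC/\IZ[i]$. In each of the following examples $B$ is a curve,
$X=X(T)$ and $Y=X(\widehat T)$. If $g$ is the genus of $B$, Lemma
\ref{lemCoh} gives
$$h^{1,0}(X)=g+h^0(\kw^{1,0}(T)),\qquad h^{0,1}(X)=g+h^0(\kw^{0,1}(T)),$$
and likewise for $Y$.

\begin{example}\label{exNak}
Let the generator of $\IZ$ act on $T=E^2$ by
$\left(\begin{smallmatrix}0&-1\\1&i\end{smallmatrix}\right)$. The
eigenvalues are $\lambda^{\pm1}$ with $\lambda=i(1+\sqrt5)/2$. Take
$B=\IC^*/\lambda^\IZ$, so that $X$ is one of Nakamura's parallelizable
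threefolds \cite{Na}.

The eigenvalues on $W^{1,0}(T)$ are $\lambda^{\pm1}$. Those on
$W^{0,1}(T)$ are $\bar\lambda^{\pm1}=-\lambda^{\pm1}$, which are not
powers of $\lambda$. For $\widehat T$ the two pairs are exchanged. By
\eqref{eqLine},
$$(h^{1,0},h^{0,1})(X)=(3,1),\qquad(h^{1,0},h^{0,1})(Y)=(1,3).$$
\end{example}

For the other two examples let $B$ have genus two. Its fundamental group
maps onto the free group $\Gamma$ on two generators $s,t$. Let $U=\IC^2$
be the representation
$$s\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
t\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},$$
and let $\varepsilon=\det U$, a character of order two. Recall that the
line bundle attached to a non-trivial character of finite order has no
non-zero section.

\begin{lemma}\label{lemU}
One has $\dim U^\Gamma=h^0(\ku)=1$ and
$\dim(U^\vee)^\Gamma=h^0(\ku^\vee)=0$.
\end{lemma}

\begin{proof}
The statements on invariants are clear from the matrices. The sequence
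$0\to\IC\to U\to\varepsilon\to0$ gives $h^0(\ku)=1$. The dual sequence
$0\to\varepsilon\to U^\vee\to\IC\to0$ is defined over $\IR$ and does not
split. So the boundary of $1$ is a non-zero real class in
$H^1(B,\varepsilon)$. Let $B'\to B$ be the double cover defined by
$\varepsilon$. Since $H^1(B',\IR)\to H^1(B',\ko_{B'})$ is injective, the
class has non-zero image in $H^1(B,\varepsilon\otimes\ko_B)$. Hence $1$
does not lift to a holomorphic section of $\ku^\vee$, and
$h^0(\ku^\vee)=0$.
\end{proof}

\begin{example}\label{exThree}
Let $\Gamma$ act on $T=E^2$ with $V^\vee=U$. Then
$W^{1,0}(T)\cong W^{0,1}(T)\cong U$, while for $\widehat T$ both
representations are $U^\vee$. Lemmas \ref{lemCoh} and \ref{lemU} give
$$(b_1,h^{1,0},h^{0,1})(X)=(6,3,3),\qquad
(b_1,h^{1,0},h^{0,1})(Y)=(4,2,2).$$
This proves Theorem \ref{thmA}, ii).
\end{example}

\begin{example}\label{exFour}
Define a character $\psi$ by $\psi(s)=1$ and $\psi(t)=i$. Let $\Gamma$
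act on $T=E^3$ with $V^\vee=(U\otimes\psi)\oplus\psi^{-1}$. We claim that
the fourfolds $X$ and $Y$ satisfy
$$h_X(-1,1)-h_Y(-1,1)=16.$$

Put $\delta(W)=h^0(\kw)-h^0(\kw^\vee)$ and
$\delta_{c,d}=\delta(W^{c,d}(T))$. By Serre duality and Riemann--Roch,
$$\dim H^*(B,\kw)-\dim H^*(B,\Omega^1_B\otimes\kw)=2\delta(W).$$
So Lemma \ref{lemCoh} and \eqref{eqDual} give
$$h_X(-1,1)=2\sum(-1)^c\delta_{c,d},\qquad
h_Y(-1,1)=-2\sum(-1)^d\delta_{c,d}.$$
As $\delta_{3-c,3-d}=-\delta_{c,d}$ and $\delta_{0,0}=0$, the difference
is $8(\delta_{2,0}+\delta_{0,2}-\delta_{1,1})$. Now
$$W^{2,0}\cong W^{0,2}\cong U\oplus\varepsilon\psi^2,\qquad
W^{1,1}\cong(U\otimes U)\oplus(U\otimes\psi^2)^{\oplus2}\oplus\IC.$$
Lemma \ref{lemU} shows $\delta_{2,0}=\delta_{0,2}=1$. The representation
$U\otimes U$ is self-dual, because $U^\vee\cong U\otimes\varepsilon$. The
composition factors of $U\otimes\psi^2$ and of its dual are the
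non-trivial characters $\psi^2$ and $\varepsilon\psi^2$, so neither bundle
has a section. Thus $\delta_{1,1}=0$, and the claim follows.
\end{example}

\section{Invariant linear combinations}\label{secLin}

For Betti numbers, Example \ref{exThree} is all that is needed.

\begin{proof}[Proof of Theorem \ref{thmB}]
Complexes with bounded coherent cohomology on compact complex manifolds
have a Chern character in de Rham cohomology. It is compatible with
pull-backs and tensor products and satisfies the
Grothendieck--Riemann--Roch formula for all holomorphic maps \cite{BSW}.
As in the projective case, the assignment
$P\mapsto{\rm ch}(P)\sqrt{{\rm td}(X\times Y)}$ therefore sends
convolution to composition of correspondences, and $\ko_\Delta$ to the
identity. These classes have even degree, so $b_{\rm ev}$ and
$b_{\rm odd}$ are invariant. So is $b_0=1$.

For the converse, use Poincar\'e duality to write
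$\sum_kb_k(X)t^{k-n}=F_X(u)$, with $u=t+t^{-1}$ and $F_X$ a polynomial of
degree $n$. Linear combinations of Betti numbers are the linear forms on
the space of polynomials of degree at most $n$. The form $b_0$ is the
coefficient of $u^n$. The forms $b_{\rm ev}$ and $b_{\rm odd}$ span the
same space as the evaluations at $u=\pm2$. The common kernel of the three
is
$$\{(u^2-4)G(u)\mid\deg G\leq n-3\}.$$
We must show that it is spanned by differences coming from partners. For
$n\leq2$ it is zero. The threefolds of Example \ref{exThree} have their
difference in this kernel, and comparing $b_1$ gives $F_X-F_Y=2(u^2-4)$.
Taking the product with $n-3$ curves of genera $g_i$ multiplies the
difference by $\prod(u+2g_i)$. These products span the polynomials of
degree at most $n-3$.
\end{proof}

We turn to Hodge numbers. Let $R_n$ be the space of polynomials
$h\in\IQ[x,y]$ with $h(x,y)=(xy)^nh(x^{-1},y^{-1})$. By Serre duality it
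contains the Hodge polynomials of all compact complex $n$-folds. The space
$R_1$ is spanned by those of $\IP^1$ and $E$. The five-dimensional space
$R_2$ is spanned by those of $\IP^1\times\IP^1$, $\IP^1\times E$,
$E\times E$, $\IP^2$ and a Hopf surface, the last being
$1+y+x^2y+x^2y^2$.

Let $I_n\subset R_n$ be the span of all differences $h_X-h_Y$ of
$n$-dimensional partners. Taking products gives
\begin{equation}\label{eqIdeal}
R_1\cdot I_{n-1}+R_2\cdot I_{n-2}\subset I_n.
\end{equation}
Let $K_n\subset R_n$ be the common kernel of $h^{0,0}$, the $\hh_k$ and
the $\chi_p$. It is defined by the equations
$$h(0,0)=0,\qquad h(x,x^{-1})=0,\qquad h(x,-1)=0.$$

These become simpler in the variables $\xi=(1-x)/(1+x)$ and
$\eta=(1-y)/(1+y)$. Dividing by $(1+x)^n(1+y)^n$ identifies $R_n$ with
the span of the monomials $\xi^i\eta^j$ with $0\leq i,j\leq n$ and $i+j$
even. This is compatible with products. The three equations say that the
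polynomial vanishes at $(1,1)$, is divisible by $\xi+\eta$, and has degree
less than $n$ in $\eta$. Therefore $K_n$ is spanned by the elements
$(\xi+\eta)(v-v')$, where $v,v'$ run through
$$M_n:=\{\xi^i\eta^j\mid0\leq i\leq n-1,\ 0\leq j\leq n-2,\ i+j
\text{ odd}\}.$$

An invariant linear form vanishes on $I_n$. So the following proposition
implies Theorem \ref{thmC}, i).

\begin{proposition}
For all $n$ one has $K_n\subset I_n$.
\end{proposition}

\begin{proof}
Call $v,v'\in M_n$ equivalent if $(\xi+\eta)(v-v')\in I_n$. We show that
any two elements of $M_n$ are equivalent. For $n\leq2$ the set has at
most one element.

We have $M_3=\{\xi,\eta,\xi^2\eta\}$, so $\dim K_3=2$. The differences
$h_X-h_Y$ from Examples \ref{exNak} and \ref{exThree} lie in $K_3$ by
Corollary \ref{corKernel}. Their coefficients $(h^{1,0},h^{0,1})$ are
$(2,-2)$ and $(1,1)$. Hence they span $K_3$.

Now let $n\geq4$ and argue by induction. Multiply by the elements $1$ and
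$\xi\eta$ of $R_1$. By \eqref{eqIdeal}, each of the subsets $M_{n-1}$ and
$\xi\eta M_{n-1}$ of $M_n$ lies in one class. Both contain $\xi^2\eta$,
so it is the same class. Exactly one element of $M_n$ belongs to neither
subset, namely $\xi^{n-1}$ if $n$ is even and $\eta^{n-2}$ if $n$ is odd.

For $n=4$ this shows that $R_1\cdot K_3$ is a hyperplane in $K_4$. Its
elements vanish at $(x,y)=(-1,1)$, because $1+xy$ and $x+y$ do. The
difference from Example \ref{exFour} lies in $K_4$ by Corollary
\ref{corKernel} and does not vanish at that point. Thus $K_4\subset I_4$.

For $n\geq5$ the remaining element lies in $\xi^2M_{n-2}$ or in
$\eta^2M_{n-2}$. Since $\xi^2,\eta^2\in R_2$, each of these subsets of
$M_n$ lies in one class. Each has at least three elements, so the
remaining element is equivalent to the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}, {\rm ii)}]
The Hodge polynomial of an $n$-fold satisfying the $\ddb$-lemma lies in
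the subspace $R_n^s\subset R_n$ of polynomials symmetric in $x$ and $y$.
Put $A=1+xy$, $D=x+y$ and $C=xy$. The monomials
$$A^aD^bC^c,\qquad a+b+2c=n,$$
form a basis of $R_n^s$, see \cite{KS}. Indeed, a symmetric polynomial is
uniquely of the form $\sum_bD^bf_b(xy)$, and it lies in $R_n$ exactly
when $f_b(w)=w^{n-b}f_b(w^{-1})$ for all $b$. In particular, $R_n^s$ is
spanned by the Hodge polynomials of products of copies of $\IP^1$, $E$
and $\IP^2$.

Let $h\in R_n^s\cap K_n$ have $h^{1,0}=0$. It suffices to show that $h$
is a combination of differences coming from partners that satisfy the
$\ddb$-lemma.

In the variables $\xi,\eta$, the element $h$ is symmetric and even. So it
is a polynomial in $\xi\eta$ and $(\xi+\eta)^2$. Being divisible by
$\xi+\eta$, it is divisible by $(\xi+\eta)^2$. Its degree is less than
$n$ in $\eta$, and by symmetry also in $\xi$. Since
$2(1-xy)=(1+x)(1+y)(\xi+\eta)$, this means that
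$$h=\Theta\cdot r\quad\text{with}\quad r\in R^s_{n-3},$$
where $R_k^s=0$ for $k<0$. The conditions $h^{0,0}=h^{1,0}=0$ say that
the basis elements $A^{n-3}$ and $A^{n-4}D$ do not occur in $r$. Every
other basis element is a multiple of $C$ or of $D^2$. Hence
$$h=xy\,\Theta\cdot r_1+(x^2+y^2)\,\Theta\cdot r_2\quad\text{with}\quad
r_1,r_2\in R^s_{n-5}.$$
By \eqref{eqFive}, $h$ is a combination of the differences for the pairs
$(X_1\times Z,X_2\times Z)$ and $(X_3\times Z,X_4\times Z)$ with $Z$
projective. These products satisfy the $\ddb$-lemma, by the K\"unneth
formula and the criterion used in Proposition \ref{propddbar}.
\end{proof}

\end{document}
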